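\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\Wo}{\mathring{W}}
\newcommand{\XG}{\Xi^\Gamma}

\title{Ellis enveloping semigroup for model sets with arbitrary windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the algebraic structure, the topology and the action of the Ellis semigroup of a model set with arbitrary window, by means of a compact semigroup built from the germs of the window. This semigroup is a face semigroup exactly for polyhedral windows, so Aujogue's theorem holds without the almost canonical condition and without convexity. We compute it for every convex window in the plane, where the Ellis semigroup is always first countable. From internal dimension three on this fails: first countability never holds for smooth positively curved windows, and the typical convex window, as well as some $C^\infty$ ones, gives a hull which is not even tame.
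\end{abstract}

\maketitle

\section*{Introduction}

A \emph{model set} of $\R^d$ is obtained by projecting those points of a higher dimensional lattice whose internal coordinate falls in a compact set $W$, the \emph{window}. Its translates generate a minimal dynamical system $(\X,\R^d)$, the \emph{hull}, which is an almost one-to-one extension of a rotation on a compact group $\T$ (Schlottmann \cite{Sch}). The measure theory of this system sees little of the shape of $W$. The \emph{Ellis semigroup} $E(\X,\R^d)$, that is, the pointwise closure of the translations, is much more sensitive to it. By a dichotomy of Glasner and Megrelishvili \cite{GM06}, this semigroup either has at most the cardinality $\mathfrak c$ of the continuum, in which case the system is called \emph{tame}, or contains a copy of $\beta\mathbb N$. The same authors \cite{GM22} single out among tame systems the smaller class of those whose Ellis semigroup is first countable.

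Aujogue \cite{Auj} computed $E(\X,\R^d)$ for \emph{almost canonical} model sets. Their window is a convex polytope subject to an arithmetic condition, which requires in particular that the lattice translates of each facet cover the hyperplane it spans. He embedded the Ellis semigroup in the product of $\T$ with the finite face semigroup of $W$, identified the image and its topology, and deduced first countability and tameness. A version for finite unions of polyhedra, still under an almost canonical condition, is given by Aujogue, Barge, Kellendonk and Lenz \cite{ABKL}. The later results that we know for other windows mostly concern tameness. Glasner and Megrelishvili \cite{GM14} proved it for certain codings of torus rotations by balls. Fuhrmann, Glasner, J\"ager and Oertel \cite{FGJO} showed that it fails when $\partial W$ has positive measure, and they, as well as Fuhrmann and Kwietniak \cite{FK}, found non-tame systems for which the boundary is a null set. Tameness is also tied to the Vapnik--Chervonenkis (VC) dimension of the translates of $W$ (Simon \cite{Sim}, Chernikov and Simon \cite{ChSi}). For convex bodies, Nasz\'odi and Taschuk \cite{NT} showed that this dimension is at most three in the plane and may be infinite in $\R^3$.

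In this article we describe the Ellis semigroup with no hypothesis on the window, and we determine for which windows the description by faces survives. We then ask whether first countability and tameness hold for all convex windows. For both properties the answer is yes in internal dimension at most two, and no in every higher dimension.

\section*{The contents of the paper}

In Section \ref{s:germ} we attach to a window $W$ the compact space $J_W$ of its \emph{limit windows}, which are the pointwise limits of $W-t$ as $t$ tends to $0$ generically. Infinitesimal translations act on $J_W$ and form a compact semigroup $\TT_W$, the \emph{germ semigroup}, which does not depend on the lattice. Our main result, Theorem \ref{t:main}, is an isomorphism
\[
E(\X,\R^d)\simeq\bigsqcup_{\tau\in\TT_W}[\HH_\tau\times\R^d]\times\{\tau\}\ \subset\ \T\times\TT_W ,
\]
together with formulas for the action and the topology. The lattice enters only through the sets $\HH_\tau$ of allowed translations. The internal space may be any second countable locally compact Abelian group. We take from \cite{Auj} the reduction to the internal system and the notion of allowed translation. Representing Ellis transformations by ultrafilters is classical, and our use of it is close to that of Newelski \cite{New}. One consequence is that $E(\X,\R^d)$ is finite-to-one over $\T$ exactly when $W$ has finitely many germs (Theorem \ref{t:finite}).

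In Section \ref{s:poly} we show that for every finite union of convex polytopes, in any position with respect to the lattice, $\TT_W$ is the face semigroup and all conclusions of the main theorem of \cite{Auj} hold (Theorem \ref{t:poly}). This range is optimal: no other Euclidean window has for germ semigroup a finite semigroup of idempotents (Theorem \ref{t:converse}).

Section \ref{s:plane} computes $\TT_W$ for every convex window in the plane, with no smoothness assumption, and proves first countability (Theorem \ref{t:plane}). Section \ref{s:high} deals with convex windows in $\R^n$, $n\geq3$ (Theorem \ref{t:high}). A $C^3$ boundary of positive curvature always destroys first countability. Analytic boundaries give tame hulls, but some $C^\infty$ boundaries do not, and neither does the typical convex body in the sense of Baire. All of this holds for every lattice. We do not obtain a geometric characterization of the convex windows of $\R^n$, $n\geq3$, whose hull is tame.

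\section{Model sets and associated dynamical systems}\label{s:model}

\subsection{Windows and hulls}
A \emph{cut and project scheme} consists of a second countable locally compact Abelian group $\HH$ and a lattice $\Sigma=\{(\gamma^*,\gamma)\mid\gamma\in\Gamma\}$ of $\HH\times\R^d$, which projects bijectively onto $\Gamma\subset\R^d$ and onto a dense subgroup $\Gamma^*$ of $\HH$. A \emph{window} is a nonempty compact set $W\subset\HH$, equal to the closure of its interior $\Wo$ and invariant under no nonzero translation. For $A\subset\HH$ we put
\[
\PP(A):=\{\gamma\in\Gamma\mid\gamma^*\in A\}.
\]
An element $z\in\HH$, and the model set $\PP(W-z)$, are \emph{nonsingular} if $z+\Gamma^*$ misses $\partial W$. Such elements are dense by Baire's theorem. The \emph{hull} $\X$ is the orbit closure of any nonsingular model set in the usual local topology, a vector $s\in\R^d$ acting by $\Lambda\mapsto\Lambda-s$. It is a minimal system on a compact metrizable space. The \emph{internal system} is
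\[
\XG:=\{\Lambda\in\X\mid\Lambda\subset\Gamma\},
\]
with the action of $\Gamma$ and the topology induced by $\{0,1\}^\Gamma$. Every element of $\X$ is a translate of an element of $\XG$. We let $\T$ be the quotient of $\HH\times\R^d$ by the lattice $\{(\gamma^*,-\gamma)\}$, and denote classes by square brackets.

\subsection{Ellis semigroups}
The semigroups $E(\X,\R^d)$ and $E(\XG,\Gamma)$ are the pointwise closures of the acting groups among the self-maps of $\X$ and of $\XG$. We write maps on the left, and our sign for the internal parameter is opposite to that of \cite{Auj}. With these conventions, the following is contained in \cite{Sch} and \cite[Section 3]{Auj}, and holds for every window.

\begin{theo}\label{t:known}
\begin{enumerate}
\item The space $\XG$ is locally compact, and the nonsingular model sets are dense in it. For each $\Lambda\in\XG$ there is a unique $z=\Pi(\Lambda)$ with $\PP(\Wo-z)\subset\Lambda\subset\PP(W-z)$. The map $\Pi:\XG\to\HH$ is continuous, proper and onto.
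\item There is a continuous proper morphism $\Pi^*:E(\XG,\Gamma)\to\HH$ with $\Pi^*(\gamma)=\gamma^*$ for $\gamma\in\Gamma$.
\item Let a pair $(g,s)\in E(\XG,\Gamma)\times\R^d$ act on $\X$ by $\Lambda-r\mapsto g\Lambda-r-s$, where $\Lambda\in\XG$ and $r\in\R^d$. This identifies $E(\X,\R^d)$, as a semigroup and as a space, with the quotient of $E(\XG,\Gamma)\times\R^d$ by the relations $(\gamma g,s)\sim(g,s+\gamma)$, $\gamma\in\Gamma$.
\end{enumerate}
\end{theo}

The quotient map in (3) is a local homeomorphism, since the relations cover the action of a lattice on $\HH\times\R^d$. The morphism $\Pi^*$ induces a morphism $\pi^*:E(\X,\R^d)\to\T$. By \cite{GM06}, the hull is tame if and only if $E(\X,\R^d)$, or equivalently $E(\XG,\Gamma)$, has cardinality at most $\mathfrak c$. Otherwise $E(\X,\R^d)$ contains $\beta\mathbb N$, so first countability implies tameness.

\section{The germ semigroup of a window}\label{s:germ}

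\subsection{Limit windows}
Two subsets of $\HH$ have the same \emph{germ} if they agree on a neighborhood of $0$. The germ of $W$ at $x$ is the germ of $W-x$. For $F\subset\HH$ finite and $S\subset\HH$ arbitrary, consider the open set
\[
O(F,S):=\{t\in\HH\mid (F\cap S)+t\subset\Wo,\ \ ((F\setminus S)+t)\cap W=\emptyset\}.
\]

\begin{de}
A \emph{limit window} of $W$ is a set $S\subset\HH$ such that $0\in\overline{O(F,S)}$ for every finite $F$. The limit windows form a closed subspace $J_W$ of $\{0,1\}^\HH$.
\end{de}

Clearly $\Wo\subset S\subset W$ for $S\in J_W$. We call an ultrafilter $p$ on $\HH$ \emph{infinitesimal} if it converges to $0$, and \emph{generic} if moreover it contains none of the sets $\partial W-x$. A generic $p$ defines the limit window
\[
S_p:=\{x\in\HH\mid\Wo-x\in p\},
\]
since $O(F,S_p)\in p$ for all finite $F$.

\begin{lem}\label{l:limit}
\begin{enumerate}
\item Let $A,B\subset\HH$ satisfy $0\in\overline{O(F,B)}$ for every finite $F\subset A$. Then $S_p\cap A=B\cap A$ for some generic $p$. In particular every limit window is of the form $S_p$.
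\item $W$ has the same germ at $x$ and at $y$ if and only if no limit window contains exactly one of these points.
\item $\XG=\{\PP(S-z)\mid S\in J_W,\ z\in\HH\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the sets $O(F,B)$ with $F\subset A$ finite, the open neighborhoods of $0$, and the complements of the sets $\partial W-x$. The latter are open and dense, so this family has the finite intersection property. Any ultrafilter containing it will do.

(2) If the germs agree, then $O(\{x,y\},\{x\})$ and $O(\{x,y\},\{y\})$ miss a neighborhood of $0$. If they differ, there are, say, arbitrarily small $t$ with $x+t\in W$ and $y+t\notin W$. Moving $t$ slightly we get $x+t\in\Wo$, and (1) applies.

(3) Let $S\in J_W$ and $z\in\HH$. For each finite $F\subset\Gamma$ there are arbitrarily small $t\in O(z+F^*,S)$ with $z+t$ nonsingular, and then $\PP(W-z-t)$ agrees with $\PP(S-z)$ on $F$. As $\Pi$ is proper, the limit $\PP(S-z)$ of these sets belongs to $\XG$. Conversely, any $\Lambda\in\XG$ is a limit of nonsingular sets $\PP(W-z_k)$, with $z_k\to z:=\Pi(\Lambda)$. The vectors $z_k-z$ show that (1) applies to $A=z+\Gamma^*$ and $B=z+\Lambda^*$, which gives $\Lambda=\PP(S_p-z)$.
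\end{proof}

\subsection{Infinitesimal translations}
For $p$ infinitesimal and $S\in J_W$ we set
\[
\tau_pS:=\lim_{t\to p}\,(S-t)=\{x\in\HH\mid S-x\in p\}.
\]
This is again a limit window. Indeed, given a finite set $F$ and an open neighborhood $U$ of $0$, choose $t\in U$ such that $S-t$ agrees with $\tau_pS$ on $F$. Then choose $t'\in O(F+t,S)$ with $t+t'\in U$. The vector $t+t'$ lies in $O(F,\tau_pS)$.

If $p$ and $q$ are infinitesimal, then so is $p+q:=\{A\mid\{t\mid A-t\in q\}\in p\}$, and the definitions give $\tau_p\tau_q=\tau_{p+q}$.

\begin{de}
The \emph{germ semigroup} $\TT_W$ is the semigroup of all maps $\tau_p:J_W\to J_W$ with $p$ infinitesimal, endowed with pointwise convergence. The set of \emph{allowed translations} of $\tau\in\TT_W$ is
\[
\HH_\tau:=\{w\in\HH\mid\tau=\tau_p\text{ for some infinitesimal }p\text{ with }\Gamma^*-w\in p\}.
\]
\end{de}

The set $\HH_\tau$ is invariant under $\Gamma^*$, and may be empty. Let $\mathcal A_W$ be the Boolean algebra generated by the germs of the sets $S-x$, where $S\in J_W$ and $x\in\HH$. Then $\tau_p=\tau_q$ if and only if $p$ and $q$ contain the same elements of $\mathcal A_W$. Hence $\TT_W$ is the Stone space of $\mathcal A_W$, and in particular is compact.

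\begin{lem}\label{l:const}
For each $S\in J_W$ the constant map $c_S$ with value $S$ belongs to $\TT_W$, and $\HH_{c_S}=\HH$.
\end{lem}

\begin{proof}
Let $w\in\HH$. Since $\Gamma^*-w$ is dense and the sets $O(F,S)$ are open, some infinitesimal $p$ contains all of these sets. Every $S'\in J_W$ lies between $\Wo$ and $W$, so $\tau_pS'=S$.
\end{proof}

\section{Main result on the Ellis semigroup}\label{s:main}

\subsection{The internal system}

\begin{prop}\label{p:internal}
The semigroup $E(\XG,\Gamma)$ is isomorphic to the subsemigroup $\{(w,\tau)\mid w\in\HH_\tau\}$ of $\HH\times\TT_W$. The pair $(w,\tau)$ has image $w$ under $\Pi^*$, and acts by
\begin{equation}\label{e:action}
\PP(S-z)\longmapsto\PP(\tau S-z-w).
\end{equation}
A net $(w_\lambda,\tau_\lambda)$ converges to $(w,\tau)$ if and only if $w_\lambda\to w$ and
\begin{equation}\label{e:conv}
\tau_\lambda S-w_\lambda\longrightarrow\tau S-w\quad\text{in }\{0,1\}^\HH,\text{ for every }S\in J_W.
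\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal U$ be an ultrafilter on $\Gamma$ along which $\gamma^*$ converges to some $w$, and let $p$ be its image under $\gamma\mapsto\gamma^*-w$. For $\gamma_0\in\Gamma$,
\[
\gamma_0\in\PP(S-z)-\gamma\iff(\gamma_0^*+z+w)+(\gamma^*-w)\in S .
\]
Hence $\PP(S-z)-\gamma$ converges along $\mathcal U$ to $\PP(\tau_pS-z-w)$. By Lemma \ref{l:limit}(3), $\mathcal U$ therefore converges to an element $g$ of $E(\XG,\Gamma)$, which is given by \eqref{e:action} and satisfies $\Pi^*(g)=w$.

Every Ellis transformation is the limit of an ultrafilter on $\Gamma$, along which $\gamma^*$ converges by continuity of $\Pi^*$. Every infinitesimal $p$ containing $\Gamma^*-w$ is the image of such an ultrafilter. So the Ellis transformations are exactly the maps \eqref{e:action} with $w\in\HH_\tau$.

The transformation $g$ determines $w=\Pi^*(g)$. It also determines $\tau$, because
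\begin{equation}\label{e:eval}
z\in\tau S-w\iff0\in g\,\PP(S-z)\qquad(z\in\HH,\ S\in J_W).
\end{equation}
By \eqref{e:action}, composition corresponds to the product of $\HH\times\TT_W$. Finally, since $g$ commutes with $\Gamma$, pointwise convergence on $\XG$ amounts to convergence of the truth values of the statements $0\in g\Lambda$, $\Lambda\in\XG$. By \eqref{e:eval} this is \eqref{e:conv}, and it implies $w_\lambda\to w$ by continuity of $\Pi^*$.
\end{proof}

\subsection{The main result}
Proposition \ref{p:internal} and Theorem \ref{t:known}(3) combine into the following, since $\gamma\in\Gamma$ corresponds to the pair $(\gamma^*,\mathrm{id})$.

\begin{theo}\label{t:main}
For every cut and project scheme and every window $W$, the Ellis semigroup $E(\X,\R^d)$ is isomorphic to the subsemigroup
\[
\bigsqcup_{\tau\in\TT_W}[\HH_\tau\times\R^d]\times\{\tau\}
\]
of $\T\times\TT_W$, the morphism $\pi^*$ being the first projection. The element $([w,s],\tau)$ acts on $\X$ by
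\[
\PP(S-z)-r\longmapsto\PP(\tau S-z-w)-r-s .
\]
A net converges to $([w,s],\tau)$ if and only if it can be written $([w_\lambda,s_\lambda],\tau_\lambda)$ with $s_\lambda\to s$, $w_\lambda\to w$ and \eqref{e:conv}.
\end{theo}

\subsection{Additional algebraic and topological features}

\begin{cor}\label{c:first}
The minimal ideal of $E(\X,\R^d)$ is $\T\times\{c_S\mid S\in J_W\}$, and its idempotents form a subspace homeomorphic to $J_W$. The Ellis semigroup is first countable if $\TT_W$ is, and only if $J_W$ is.
\end{cor}

\begin{proof}
The first sentence follows from Lemma \ref{l:const}, the identities $c_S\tau=c_S$ and $\tau c_S=c_{\tau S}$, and \eqref{e:conv}. It gives the necessary condition. By \eqref{e:conv}, each fiber of $\pi^*$ is homeomorphic to a subspace of $\TT_W$. The fibers are $G_\delta$ sets because $\T$ is metrizable. So if $\TT_W$ is first countable, every point of the compact space $E(\X,\R^d)$ is a $G_\delta$, and thus has a countable neighborhood basis.
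\end{proof}

\begin{theo}\label{t:finite}
For any window, the following are equivalent:
\begin{enumerate}
\item $W$ has only finitely many different germs;
\item $\TT_W$ is finite;
\item $\pi^*$ has finite fibers;
\item $E(\X,\R^d)$ has finitely many idempotents.
\end{enumerate}
They imply that $E(\X,\R^d)$ is first countable. A convex window of $\R^n$ satisfies them if and only if it is a polytope.
\end{theo}

\begin{proof}
By Lemma \ref{l:limit}(2), condition (1) is equivalent to the finiteness of $J_W$, and so implies (2). Theorem \ref{t:main} gives (2)$\Rightarrow$(3). All idempotents lie over $0\in\T$, so (3)$\Rightarrow$(4). Corollary \ref{c:first} gives (4)$\Rightarrow$(1) and first countability.

A polytope has finitely many germs. Now let $W$ be convex, and let $x$ be the only maximum on $W$ of a linear form. Any point at which $W$ has the same germ is a local, hence global, maximum of this form, and so equals $x$. Thus (1) leaves only finitely many exposed points, and $W$ is a polytope by Straszewicz's theorem \cite[Section 1.4]{Schn}.
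\end{proof}

\section{Polyhedral windows}\label{s:poly}

From now on $\HH=\R^n$. A window is \emph{polyhedral} if it is a finite union of $n$-dimensional convex polytopes. A \emph{facet point} of a window is a point at which its germ is that of a closed half-space.

\subsection{The face semigroup}
Let $W$ be polyhedral, and let $\mathfrak H_W$ be the finite set of linear hyperplanes bounding its germs at facet points. The affine hyperplanes spanned by the facets of the constituent polytopes cut $\R^n$ into cells. The boundary $\partial W$ is the union of the closed walls that separate a cell inside $W$ from a cell outside. Hence, for every $x$, the set $\partial W-x$ is contained near $0$ in the union of the hyperplanes of $\mathfrak H_W$.

A \emph{face} is a nonempty set of vectors having a prescribed sign $-$, $0$ or $+$ with respect to each $H\in\mathfrak H_W$. The open faces are the \emph{chambers}, and $D(t)$ denotes the face containing $t$. The product $DD'$ has the sign of $D$ where this is nonzero, and the sign of $D'$ elsewhere. Equivalently, it contains $t+t'$ whenever $t\in D$ and $t'\in D'$ is small enough. This defines the \emph{face semigroup} \cite{Bro}, all of whose elements are idempotent. It acts faithfully on the chambers, since $D$ has sign $0$ at $H$ exactly when the chambers $DC$ take both signs at $H$.

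For a face $D$ with linear span $\langle D\rangle$, let $V_D$ be the identity component of the closure of $\Gamma^*\cap\langle D\rangle$. It is a linear subspace, open in this closure, so $\Gamma^*\cap V_D$ is dense in $V_D$.

\begin{theo}\label{t:poly}
For every polyhedral window, $\TT_W$ is the face semigroup, and
\[
E(\X,\R^d)\simeq\bigsqcup_{D\,:\,D\cap V_D\neq\emptyset}[V_D\times\R^d]\times\{D\}.
\]
A net converges to $([w,s],D)$ if and only if it can be written $([w_\lambda,s_\lambda],D_\lambda)$ with $s_\lambda\to s$, $w_\lambda\to w$ and eventually $D(w_\lambda-w)D_\lambda=D$. The Ellis semigroup is first countable, and the hull is tame.
\end{theo}

\begin{proof}
\emph{Step 1: The germ semigroup.} Choose a facet point $x_H$ for each $H\in\mathfrak H_W$. Near $0$, a chamber $C$ is either contained in $\Wo-x$ or disjoint from $W-x$. So the infinitesimal ultrafilters containing $C$ are generic and define one and the same limit window $S_C$. A generic ultrafilter contains none of the sets $\partial W-x_H$, hence contains a chamber. The sign of $C$ at $H$ is determined by whether $x_H\in S_C$. Therefore $C\mapsto S_C$ is a bijection from the chambers onto $J_W$.

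Since $t+t'\in D(t)C$ for small $t'\in C$, we have for each $x$ and all small enough $t$
\begin{equation}\label{e:face}
x+t\in S_C\iff x\in S_{D(t)C}.
\end{equation}
An infinitesimal $p$ contains exactly one face $D$, every face occurs in this way, and \eqref{e:face} gives $\tau_pS_C=S_{DC}$. This identifies $\TT_W$ with the face semigroup.

\emph{Step 2: The allowed translations.} The argument is essentially that of \cite[Section 6]{Auj}. By Step 1, $w\in\HH_D$ if and only if some sequence $t_k\in D\cap(\Gamma^*-w)$ tends to $0$. In this case $t_k-t_l\in\Gamma^*\cap\langle D\rangle$. Letting $l\to\infty$ puts $t_k$ in the closure of this group, and thus in $V_D$ for large $k$. Hence $D\cap V_D\neq\emptyset$ and $w\in V_D+\Gamma^*$. Conversely, under these two conditions $D\cap V_D$ is a nonempty open cone of $V_D$, and $(\Gamma^*-w)\cap V_D$ is dense in $V_D$. So such a sequence exists.

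\emph{Step 3: The topology.} Suppose $u_\lambda:=w_\lambda-w\to0$. By \eqref{e:face}, condition \eqref{e:conv} says that for all $C$ and $x$, the sets $S_{D(u_\lambda)D_\lambda C}$ and $S_{DC}$ eventually agree at $x$. Testing at the finitely many points $x_H$ and using faithfulness, this means that eventually $D(u_\lambda)D_\lambda=D$. Theorems \ref{t:main} and \ref{t:finite} conclude the proof.
\end{proof}

\subsection{Optimality of the polyhedral class}

\begin{theo}\label{t:converse}
A window $W\subset\R^n$ is polyhedral if and only if $\TT_W$ is finite and consists of idempotents.
\end{theo}

\begin{proof}
One direction is Theorem \ref{t:poly}. Assume that $\TT_W$ is finite and consists of idempotents. Then $W$ has finitely many germs, by Theorem \ref{t:finite}.

\emph{Step 1: Facet points are dense in $\partial W$.} Let $B_r$ be the open ball of radius $r$ about $0$. Since $W$ is closed, each set
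\[
\{x\in\partial W\mid(W-x)\cap B_r=(W-x_0)\cap B_r\}
\]
is closed. Countably many of these sets cover $\partial W$. By Baire's theorem, any nonempty open subset of $\partial W$ contains a point $x$ which is interior, relative to $\partial W$, to one of them. Put $Z=\partial W-x$. For small $a\in Z$ we have $(Z-a)\cap B_r=Z\cap B_r$, so $b\pm a\in Z$ for all small $a,b\in Z$. Thus $Z$ is a closed local subgroup of $\R^n$, and so agrees near $0$ with a linear subspace. Every small ball about $0$ contains both interior and exterior points of $W-x$, so it is disconnected by $Z$. The subspace is therefore a hyperplane, and $x$ is a facet point.

\emph{Step 2: Facet points lie on finitely many hyperplanes.} Otherwise there are facet points $x_k\to x$ with a common germ, bounded by a hyperplane $H$, such that the hyperplanes $x_k+H$ are distinct. We may assume that all $t_k=x_k-x$ lie in the same open half-space bounded by $H$. Let $p$ be a limit ultrafilter of the sequence $(t_k)$. By Lemma \ref{l:limit}(2),
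\[
x\in\tau_pS\iff x_1\in S\qquad(S\in J_W).
\]
The right-hand side depends on $S$, by Lemma \ref{l:limit}(1). On the other hand, the points $x_1+t_k$ are eventually all in $\Wo$ or all outside $W$, so whether $x_1\in\tau_pS$ does not depend on $S$. Hence neither does whether $x\in\tau_p\tau_pS$. This contradicts $\tau_p^2=\tau_p$.

It follows that $\partial W$ lies in finitely many hyperplanes, and $W$ is a union of closed bounded cells of their arrangement.
\end{proof}

\section{Convex windows in the plane}\label{s:plane}

\subsection{Branches and cuts}
Let $W\subset\R^2$ be a convex body. For $x\in\partial W$, the set $\partial W-x$ consists near $0$ of the origin and two open arcs. We call their germs \emph{branches}, and say that these two branches are \emph{partners}. A branch $b$ has a unit tangent vector $v(b)$ at $0$. In direct orthonormal coordinates with first axis $v(b)$, it is the graph over $s>0$ of a convex or concave function $\varphi$ with $\varphi(0)=\varphi'(0^+)=0$. It is \emph{straight}, \emph{bends left} or \emph{bends right} according as $\varphi=0$, $\varphi>0$ or $\varphi<0$ for small $s>0$.

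For a given $v$, at most one branch with direction $v$ bends left. Indeed, it must start at the last point of $W$ on the supporting line which is directed by $v$ and has $W$ on its left. Likewise at most one bends right. So distinct branches are disjoint near $0$, and the set $\mathcal C_W$ of branches is cyclically ordered: first by direction, and then in the order right, straight, left. Each branch meets each small circle about $0$ once, and finitely many branches do so in this cyclic order. For $b\neq b'$ we write $(b,b')$ for the germ of the open sector swept counterclockwise from $b$ to $b'$. It is never empty.

Fix a branch $b_0$ and order the others linearly, counterclockwise from $b_0$. A \emph{cut} is an initial segment of this order, possibly empty or full. We view it as a position in the cyclic order. Each branch $b$ is immediately preceded by a cut $b^-$, on its right, and followed by a cut $b^+$, on its left.

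Let $\mathcal S$ be the Boolean algebra of germs generated by $\{0\}$, the branches and the sectors. An ultrafilter of $\mathcal S$ contains $\{0\}$, or contains one branch, or else is determined by the cut $\{b\mid(b,b_0)\text{ belongs to it}\}$. Every cut occurs, because sectors are nonempty. The Stone space of $\mathcal S$ is thus
\begin{equation}\label{e:stone}
\{\mathfrak o\}\sqcup\mathcal C_W\sqcup\{\text{cuts}\}.
\end{equation}
Here $\mathfrak o$ and the branches are isolated, and a cut has as neighborhood basis the sectors around it.

\begin{lem}\label{l:side}
Let $b$ be a branch and $q$ a nonprincipal infinitesimal ultrafilter. Let $\alpha\in(-\pi,\pi]$ be the angle from $v(b)$ to $\lim_{t'\to q}t'/|t'|$. For all small enough $t\in b$, the set of those $t'$ for which $t+t'$ has the following position belongs to $q$.
\begin{itemize}
\item If $b$ is straight: left of, on or right of $b$, according as $q$ lies left of, on or right of the line $\R v(b)$.
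\item If $b$ bends left: left of $b$ if $0<\alpha\leq\pi$, and right of $b$ otherwise.
\item If $b$ bends right: left of $b$ if $0\leq\alpha<\pi$, and right of $b$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
The straight case is clear. If $b$ bends left, its two one-sided tangents at $t$ make positive angles with $v(b)$, which tend to $0$ with $t$. For small $t$, the limit direction of $q$ is therefore strictly to the left of both tangents when $0<\alpha\leq\pi$, and strictly to the right of both otherwise. The last case is symmetric.
\end{proof}

\subsection{The result}

\begin{theo}\label{t:plane}
For every convex window $W\subset\R^2$, the germ semigroup is the space \eqref{e:stone}, with the following product. The element $\mathfrak o$ is the identity, and the cuts are the constant maps. For a branch $b$ and a nonprincipal $q$, the product $b\,\tau_q$ is $b^+$, $b$ or $b^-$ according as the position in Lemma \ref{l:side} is left of, on or right of $b$. The allowed translations are $\Gamma^*$ for $\mathfrak o$, all of $\R^2$ for a cut, and
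\[
\HH_b=\{w\mid(w+b)\cap\Gamma^*\text{ accumulates at }w\}
\]
for a branch. The Ellis semigroup $E(\X,\R^d)$ is first countable.
\end{theo}

\begin{proof}
\emph{Step 1: $\mathcal A_W\subset\mathcal S$.} Write $S\in J_W$ as $S_q$ with $q$ generic, and let $x\in\partial W$. By Lemma \ref{l:side}, each of the two branches at $x$ is contained in, or disjoint from, the germ of $S-x$. The germ of $\Wo-x$ is one of the sectors between these branches. So the germ of $S-x$ belongs to $\mathcal S$.

\emph{Step 2: $\mathcal S\subset\mathcal A_W$.} Let $x\in\partial W$. Choose a vector $u$ and a neighborhood $N$ of $x$ with $N+u\subset\Wo$. For $y\in N\cap\partial W$ and $0<s\leq1$, convexity gives $y+su\in\Wo$ and $y-su\notin W$. By Lemma \ref{l:limit}(1), one limit window agrees on $N$ with $W$, and another with $\Wo$. Hence, for any partners $b$ and $b'$, the germs $(b,b')$, $(b',b)$ and $\{0\}\cup b\cup b'$ lie in $\mathcal A_W$. If two pairs of partners interlace in the cyclic order, intersecting these germs shows that $\{0\}$, the four branches and the four sectors between them lie in $\mathcal A_W$.

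At a \emph{regular} point, one with a unique supporting line, the partners have opposite directions. Fix two regular points with nonparallel tangents. Their pairs interlace, and we may take $b_0$ among these four branches. Call $b$ \emph{good} if $b=b_0$, or if $b$ and $(b_0,b)$ lie in $\mathcal A_W$. By the above, a partner of a good branch is good, and a pair of partners interlacing a good pair of partners is good.

The pair at any regular point interlaces one of the two fixed pairs, so it is good. A straight branch is also a branch at a regular point, so it is good. There remains a bending branch $b$ at a corner $x$, with partner $b'$. Regular points are dense in $\partial W$. At a regular point of the arc $x+b$ close to $x$, the tangent line has one direction strictly inside the angle from $v(b)$ to $v(b')$ occupied by $W$, and the other strictly outside. The pair at this point interlaces $\{b,b'\}$, so $b$ is good. All branches being good, $\mathcal S\subset\mathcal A_W$.

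\emph{Step 3: Product and topology.} We now know that $\TT_W$ is the space \eqref{e:stone}. An infinitesimal ultrafilter represents a cut exactly when it is generic, so the cuts are the maps $c_S$. If $b\in p$, then $p+q$ contains every sector containing $b$, and Lemma \ref{l:side} gives its position with respect to $b$. This proves the product rule. The allowed translations follow from their definition and Lemma \ref{l:const}.

The direction map sends $\mathcal C_W\setminus\{b_0\}$ monotonically to an interval of angles, with finite fibers. So each initial segment has a countable cofinal subset, and each final segment a countable coinitial subset. Every cut then has a countable neighborhood basis, and Corollary \ref{c:first} applies.
\end{proof}

\subsection{Two explicit computations}
The Ammann--Beenker scheme has $\Gamma=\mathbb Z[\zeta]\subset\mathbb C$, where $\zeta=e^{i\pi/4}$, and its $*$-map is the field automorphism $\zeta\mapsto\zeta^3$.

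Take first a triangle with sides parallel to the axes $H_1=\R$ and $H_2=i\R$ and to a line $H_3$ of transcendental slope. The group $\Gamma^*$ meets $H_1$ and $H_2$ densely, and $H_3$ only at $0$. So this window is not almost canonical. By Theorem \ref{t:poly}, the Ellis semigroup consists of six copies of $\T$, two copies of each of $[H_1\times\R^2]$ and $[H_2\times\R^2]$, and the acting group $\R^2$.

Take next a disc. Each direction carries two branches, and hence three cuts. If a circle $|x-c|^2=\rho$ contains three points of $\Gamma^*$, then $c,\rho\in\mathbb Q(\zeta)$. Since the $*$-map is an involution commuting with complex conjugation, any $\gamma$ with $\gamma^*$ on this circle satisfies $|\gamma-c^*|^2=\rho^*$. As $\Sigma$ is discrete, there are finitely many such $\gamma$. So no branch has an allowed translation, and as a set
\[
E(\X,\R^2)=\R^2\sqcup\bigl(\T\times S^1\times\{-,0,+\}\bigr).
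\]

\section{Convex windows in higher dimension}\label{s:high}

The convex bodies of $\R^n$ form a Baire space for the Hausdorff metric.

\begin{theo}\label{t:high}
Let $n\geq3$. The following hold simultaneously for all cut and project schemes with internal space $\R^n$.
\begin{enumerate}
\item If $W$ is convex with $C^3$ boundary of positive Gauss curvature, then $E(\X,\R^d)$ is not first countable.
\item If $W$ is convex with real-analytic boundary, then the hull is tame.
\item There is a convex window with $C^\infty$ boundary of positive Gauss curvature whose hull is not tame.
\item For a residual set of convex windows, the hull is not tame.
\end{enumerate}
\end{theo}

In particular a spherical window always gives a tame hull, whose Ellis semigroup is first countable if and only if $n\leq2$. The rest of the section proves the theorem.

\subsection{Failure of first countability}
We prove (1). By Corollary \ref{c:first}, it is enough to find a limit window $S_0$ which is not determined in $J_W$ by its trace on any countable set.

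Let $f$ be a $C^3$ defining function for $W$, negative inside, with $\nabla f\neq0$ on $\partial W$. The Gauss map $\nu=\nabla f/|\nabla f|$ is a $C^2$ diffeomorphism from $\partial W$ onto the unit sphere. Fix a unit vector $v$, and let $\Theta$ be the unit sphere of $v^\perp$. For $\theta\in\Theta$ put
\[
x_\theta:=\nu^{-1}(\theta),\qquad\kappa(\theta):=\frac{D^2f(x_\theta)(v,v)}{2\,|\nabla f(x_\theta)|}.
\]
The function $\kappa$ is positive and $C^1$. Let $u\in v^\perp$ and $t=sv+s^2u$, with $s>0$ small. For a fixed $x\in\partial W$ with $\nu(x)\cdot v\neq0$, the sign of $f(x+t)$ is that of $\nu(x)\cdot v$. At the remaining boundary points,
\begin{equation}\label{e:taylor}
f(x_\theta+t)=s^2|\nabla f(x_\theta)|\bigl(\theta\cdot u+\kappa(\theta)\bigr)+o(s^2).
\end{equation}
Taking $u=0$ shows that $S_0:=\Wo\cup\{x\in\partial W\mid\nu(x)\cdot v<0\}$ is a limit window.

Consider the set
\[
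K:=\{u\in v^\perp\mid\theta\cdot u+\kappa(\theta)\geq0\text{ for all }\theta\in\Theta\}.
\]
It is a convex body of $v^\perp$ with $0$ in its interior. For each $u\in\partial K$, equality holds at some $\theta$. The function $\theta\cdot u+\kappa(\theta)$ then vanishes there together with its gradient on $\Theta$, which forces
\[
u=-\kappa(\theta)\theta-\nabla_\Theta\kappa(\theta).
\]
So each $\theta$ gives equality for at most one $u\in K$.

Let $A\subset\R^n$ be countable. Since $n\geq3$, the boundary $\partial K$ is uncountable. We may thus pick $u\in\partial K$ such that $\theta\cdot u+\kappa(\theta)>0$ whenever $x_\theta\in A$. Pick also $\theta_0$ with $\theta_0\cdot u+\kappa(\theta_0)=0$. Given a finite set $F\subset A$, replace $u$ by $(1+\eta)u$ with $\eta>0$ small. The leading coefficient in \eqref{e:taylor} stays positive for $x_\theta\in F$, and becomes negative for $\theta_0$. Hence
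\[
0\in\overline{O\bigl(F\cup\{x_{\theta_0}\},\,S_0\cup\{x_{\theta_0}\}\bigr)}.
\]
By Lemma \ref{l:limit}(1), some limit window agrees with $S_0$ on $A$ and contains $x_{\theta_0}$. As $x_{\theta_0}\notin S_0$, this proves (1). \qed

\subsection{Tameness of analytic windows}
Part (2) is an instance of the known link between tameness and VC dimension (see \cite{ChSi,Sim}), and we include the argument for completeness. A compact domain with analytic boundary is definable in the o-minimal structure $\R_{\mathrm{an}}$ \cite{vdD86}. Definable families in an o-minimal structure have finite VC dimension \cite[Chapter 5]{vdD}. So the translates of $W$ cut out all subsets of a finite set only if its size is below a fixed bound.

Consider the continuous functions $f_\gamma(\Lambda)=\mathbf 1_\Lambda(\gamma)$ on the Polish space $\XG$. Since nonsingular model sets are dense, these functions contain no infinite independent sequence. By Rosenthal's theorem \cite{Ros}, every sequence of them has a pointwise convergent subsequence. By \cite{BFT}, their pointwise closure then consists of functions of the first Baire class, and so has cardinality at most $\mathfrak c$. An element $g\in E(\XG,\Gamma)$ is determined by the function $\Lambda\mapsto\mathbf 1_{g\Lambda}(0)$, which lies in this closure. This proves (2). \qed

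The same argument applies to every window definable in an o-minimal expansion of the real field, for instance to every semialgebraic window. Together with the bound of \cite{NT}, it also gives another proof of tameness for convex windows in the plane.

\subsection{A smooth window which is not tame}
The next lemma is a variant of the free set criterion of \cite{FGJO}, in a form which does not involve the lattice.

\begin{lem}\label{l:free}
Suppose given vectors $t_k$, $k\geq1$, and nonempty compact sets $K_a$ indexed by the nonempty binary words, with $K_{a0}\cup K_{a1}\subset K_a$. Suppose that for each word $a=a_1\dots a_k$,
\begin{equation}\label{e:free}
K_a+t_k\subset\Wo\ \text{ if }a_k=1,\qquad(K_a+t_k)\cap W=\emptyset\ \text{ if }a_k=0 .
\end{equation}
Then the hull is not tame, for any cut and project scheme.
\end{lem}

\begin{proof}
Condition \eqref{e:free} is open in $t_k$, so we may assume that $t_k=\gamma_k^*$ with $\gamma_k\in\Gamma$. For $\alpha\in\{0,1\}^{\mathbb N}$ choose $z_\alpha\in\bigcap_kK_{\alpha_1\dots\alpha_k}$ and $\Lambda_\alpha\in\Pi^{-1}(z_\alpha)$. Then $\gamma_k\in\Lambda_\alpha$ if and only if $\alpha_k=1$. The vectors $\gamma_k^*$ lie in the compact set $W-K_1$. As $\Pi^*$ is proper, $(\gamma_k)$ has a limit $g_{\mathcal U}\in E(\XG,\Gamma)$ along each ultrafilter $\mathcal U$ on $\mathbb N$. We have $0\in g_{\mathcal U}\Lambda_\alpha$ if and only if $\{k\mid\alpha_k=1\}\in\mathcal U$. So these $2^{\mathfrak c}$ limits are distinct.
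\end{proof}

We prove (3). As in Nasz\'odi and Taschuk's example \cite{NT}, we use the fact that a paraboloid is swept out by translates of one parabola. Write points of $\R^n$ as $(x,y,y',z)$, with $y'\in\R^{n-3}$. Let $I_a\subset[0,\frac12]$ be the nested closed intervals of a Cantor set construction, and put $s_k=2^{-k}$. Choose $\chi_k,\psi_k\in C_c^\infty(\R)$ as follows. The function $\chi_k$ equals $1$ at $s_k$ and $0$ at the other $s_l$. On $I_{a_1\dots a_k}$, the function $\psi_k$ equals $-1$ if $a_k=1$, and $1$ if $a_k=0$. If $\varepsilon_k>0$ decreases fast enough, the series in
\[
G(x,y,y'):=x^2+y^2+|y'|^2+\sum_k\varepsilon_k\chi_k(x)\psi_k(y)
\]
converges in $C^\infty$ to a function of absolute value less than $1$, and $G$ has positive definite Hessian.

Let $\phi$ be smooth, with $\phi(z)=-z$ for $z\leq1$, with $\phi''>0$ for $z>1$, and with $\phi(z)\to\infty$ as $z\to\infty$. The function $G+\phi$ is convex, tends to infinity at infinity, and is negative at $(0,0,0,1)$. So $W:=\{G+\phi\leq0\}$ is a convex body with $C^\infty$ boundary. The Hessian of $G+\phi$ degenerates only in the $z$-direction and only for $z\leq1$. There $\phi'=-1$, so this direction is not tangent to $\partial W$. The Gauss curvature is therefore positive. Now set
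\[
K_a:=\{(0,y,0,y^2)\mid y\in I_a\},\qquad t_k:=(s_k,0,0,s_k^2).
\]
At the point $(0,y,0,y^2)+t_k$, with $y\in[0,\frac12]$, the function $G+\phi$ takes the value $\varepsilon_k\psi_k(y)$. So \eqref{e:free} holds, and (3) follows. \qed

\subsection{The typical convex window}
We prove (4) with the Banach--Mazur game, in which two players alternately choose decreasing nonempty open sets of convex bodies. If the second player can force every body in the intersection to have a given property, then this property is residual \cite[Theorem 8.33]{Kec}. We shall force the hypothesis of Lemma \ref{l:free}.

Fix a unit vector $v$. Let $F(W,\nu)$ be the set of points of $W$ at which the scalar product with $\nu$ is maximal. We use that bodies which are both smooth and strictly convex are dense \cite[Section 2.7]{Schn}. For such a body, $F(W,\nu)$ is a single point $y(\nu)$, which depends continuously and injectively on the unit vector $\nu$.

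At move $k\geq0$ the second player chooses open balls $U_a$, for the words $a$ of length $k$, and a vector $e$ if $k=0$ or a vector $t_k$ if $k\geq1$. The closure of each ball lies in the ball of its parent word. Every body $W$ in the open set played is to satisfy:
\begin{itemize}
\item[(a)] $\overline{U_\emptyset}-e\subset\Wo$;
\item[(b)] each $U_a$ of level $k$ contains $F(W,\nu)$ for some unit vector $\nu\perp v$;
\item[(c)] if $k\geq1$, condition \eqref{e:free} holds at level $k$ with $K_a=\overline{U_a}$.
\end{itemize}
These conditions are open in $W$. So at each move it suffices to find one body satisfying them in the open set $\mathcal O$ offered by the first player.

For $k=0$, take a smooth strictly convex $W\in\mathcal O$ and a point $y=y(\nu)$ with $\nu\perp v$. Choose $e$ with $y-e\in\Wo$, and let $U_\emptyset$ be a small ball about $y$.

Suppose that move $k$ has been played, so that all bodies of $\mathcal O$ satisfy (a) and (b). Take a smooth strictly convex $W_0\in\mathcal O$. Since $n\geq3$, the unit sphere of $v^\perp$ has no isolated point. By (b) we can therefore choose pairwise distinct unit vectors $\nu_{a0},\nu_{a1}\perp v$, for the words $a$ of length $k$, whose support points $y_{a0},y_{a1}$ on $W_0$ lie in $U_a$. For distinct words $c,c'$ of length $k+1$ we have
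\begin{equation}\label{e:strict}
\nu_c\cdot y_{c'}<\nu_c\cdot y_c .
\end{equation}

Let $W_1$ be the convex hull of $W_0$ and all the points $y_{a1}+sv$. Here $s>0$ is so small that $W_1\in\mathcal O$ and these points lie in $U_\emptyset$. By \eqref{e:strict} and $\nu_{a0}\perp v$ we have $F(W_1,\nu_{a0})=\{y_{a0}\}$, whence $y_{a0}+sv\notin W_1$. By (a) and convexity, $y_{a1}+sv-\eta e$ is interior to $W_1$ for $0<\eta\leq1$. So for small $\eta>0$, the vector $t_{k+1}:=sv-\eta e$ sends every $y_{a1}$ into the interior of $W_1$ and every $y_{a0}$ outside $W_1$. Choose the balls $U_c$, centered at $y_c$, so small that their closures lie in the parent balls and $W_1$ satisfies (c) at level $k+1$.

Finally, let $W_2$ be the convex hull of $W_1$ and all the points $y_{a1}+\rho\nu_{a1}$. For small $\rho>0$, the body $W_2$ lies in $\mathcal O$ and still satisfies (c). Moreover \eqref{e:strict} gives
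\[
F(W_2,\nu_{a0})=\{y_{a0}\}\subset U_{a0},\qquad F(W_2,\nu_{a1})=\{y_{a1}+\rho\nu_{a1}\}\subset U_{a1},
\]
which is (b) at level $k+1$.

A body belonging to all the open sets played satisfies \eqref{e:free} at every level. Lemma \ref{l:free} gives (4), and the proof of Theorem \ref{t:high} is complete. \qed

\begin{thebibliography}{99}

\bibitem{Auj} J.-B. Aujogue, \emph{Ellis enveloping semigroup for almost canonical model sets of an Euclidean space}, Algebr. Geom. Topol. 15 (2015), 2195--2237; arXiv:1305.0879.

\bibitem{ABKL} J.-B. Aujogue, M. Barge, J. Kellendonk and D. Lenz, \emph{Equicontinuous factors, proximality and Ellis semigroup for Delone sets}, in: Mathematics of aperiodic order, Progr. Math. 309, Birkh\"auser, 2015, 137--194.

\bibitem{BFT} J. Bourgain, D. H. Fremlin and M. Talagrand, \emph{Pointwise compact sets of Baire-measurable functions}, Amer. J. Math. 100 (1978), 845--886.

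\bibitem{Bro} K. S. Brown, \emph{Semigroups, rings, and Markov chains}, J. Theoret. Probab. 13 (2000), 871--938.

\bibitem{ChSi} A. Chernikov and P. Simon, \emph{Definably amenable NIP groups}, J. Amer. Math. Soc. 31 (2018), 609--641.

\bibitem{vdD86} L. van den Dries, \emph{A generalization of the Tarski--Seidenberg theorem, and some nondefinability results}, Bull. Amer. Math. Soc. 15 (1986), 189--193.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{FGJO} G. Fuhrmann, E. Glasner, T. J\"ager and C. Oertel, \emph{Irregular model sets and tame dynamics}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1811.06283.

\bibitem{FK} G. Fuhrmann and D. Kwietniak, \emph{On tameness of almost automorphic dynamical systems for general groups}, Bull. Lond. Math. Soc. 52 (2020); arXiv:1902.10780.

\bibitem{GM06} E. Glasner and M. Megrelishvili, \emph{Hereditarily non-sensitive dynamical systems and linear representations}, Colloq. Math. 104 (2006), 223--283.

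\bibitem{GM14} E. Glasner and M. Megrelishvili, \emph{Eventual nonsensitivity and tame dynamical systems}, arXiv:1405.2588.

\bibitem{GM22} E. Glasner and M. Megrelishvili, \emph{Todor\v{c}evi\'c' trichotomy and a hierarchy in the class of tame dynamical systems}, Trans. Amer. Math. Soc. 375 (2022); arXiv:2011.04376.

\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{NT} M. Nasz\'odi and S. Taschuk, \emph{On the transversal number and VC-dimension of families of positive homothets of a convex body}, Discrete Math. 310 (2010); arXiv:0907.5223.

\bibitem{New} L. Newelski, \emph{Topological dynamics of definable group actions}, J. Symbolic Logic 74 (2009), 50--72.

\bibitem{Ros} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. USA 71 (1974), 2411--2413.

\bibitem{Sch} M. Schlottmann, \emph{Generalized model sets and dynamical systems}, in: Directions in mathematical quasicrystals, CRM Monogr. Ser. 13, Amer. Math. Soc., 2000, 143--159.

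\bibitem{Schn} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem{Sim} P. Simon, \emph{VC-sets and generic compact domination}, Israel J. Math. 218 (2017); arXiv:1502.04513.

\end{thebibliography}

\end{document}
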